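\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
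\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Jac}{Jac}

\title{Invariants and reduction types of non-semistable hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In residue characteristic at least $5$, the valuations of $j_E$ and $\Delta_E$ give the Kodaira type of an elliptic curve $E$. Cowland Kellock proved an analogue for semistable hyperelliptic curves of genus $g\geq 2$, and showed that twists prevent it from holding for all hyperelliptic curves. We prove that twists are the only obstruction in residue characteristic $p>2g+1$: the valuations of an explicit finite list of invariants say as much about the reduction type as the exact values of all invariants do. For a curve without extra automorphisms, they determine the dual graph of the special fibre of the minimal regular model when $g$ is odd, and determine it up to quadratic twist when $g$ is even. For these curves the discriminant and $4g$ absolute invariants suffice. The bound on $p$ is sharp, since no finite list works over any local field with $p\leq 2g+1$. In that range we show that a bounded number of leading digits of the invariants suffices if and only if the field has characteristic $0$. This includes $2$-adic fields.
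\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The reduction type of a curve over a local field $K$ lists the components in the special fibre of a regular model, with their multiplicities, genera and intersections. For an elliptic curve in residue characteristic $p\geq 5$ it depends only on the valuations of two invariants, $j_E$ and $\Delta_E$ (see \cite{silverman} p.365). For hyperelliptic curves of genus $g\geq 2$ and odd $p$, Cowland Kellock constructed a finite list of absolute invariants whose valuations determine the dual graph of the potential stable model. They also determine the reduction type, provided that the curve is known to be semistable (see \cite{ck} Theorem 1.1). She showed that this hypothesis cannot simply be dropped, by giving twists of one curve that have different reduction types but the same valuations of all invariants (see \cite{ck} Theorem 1.2). In this paper we find exactly what invariants determine when semistability is not assumed.

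We regard a Weierstrass equation $C_f:y^2=f(x)$ as a separable binary form $f$ of degree $2g+2$, with coefficients $a_0,\dots,a_{2g+2}$. The group $\PGL_2$ acts on forms by
\[
f^M=\det(M)^{-(g+1)}\, f\circ M .
\]
An \textit{invariant} is a homogeneous polynomial $I\in\Z[a_0,\dots,a_{2g+2}]$ such that $I(f^M)=I(f)$ identically, and an \textit{absolute invariant} is a ratio of two invariants of equal degree. These definitions agree with those of \cite{ck}. Let $\breve K$ be the completion of $K^{\textup{unr}}$. We call a form over $\breve K$ a \textit{companion} of $f$ if it equals $f^M$ for some $M$ defined over an algebraic closure of $\breve K$, and we put
\[
\Red(f)=\{\text{reduction type of }C_{f'}\ :\ f'\text{ a companion of }f\}.
\]
Every invariant takes the same value on all companions of $f$. So even the exact values of all invariants cannot narrow down the reduction type of $C_f$ beyond the set $\Red(f)$. Our main result is that finitely many valuations reach this limit. We say that $C$ has \textit{no extra automorphisms} if its geometric automorphism group is generated by the hyperelliptic involution, and that $C$ is \textit{tame} if it becomes semistable over a tamely ramified extension.

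\begin{theorem}[=Theorem \ref{main} and Lemma \ref{twists}]\label{intro1}
For each $g\geq 2$ there is an explicit finite list $\cF_g$ of invariants with the following property. Let $C:y^2=f(x)$ have genus $g$ over a local field of residue characteristic $p>2g+1$. Then the valuations $v(F(f))$ for $F\in\cF_g$ determine $\Red(f)$, by a rule depending only on $g$. In particular, if $C$ has no extra automorphisms, they determine:
\begin{enumerate}[(i)]
\item The reduction type of $C$, if $g$ is odd;
\item The unordered pair formed by the reduction types of $C$ and of its ramified quadratic twist, if $g$ is even.
\end{enumerate}
For odd $p\leq 2g+1$, statements (i) and (ii) hold for all tame $C$ with no extra automorphisms, by a rule depending only on $g$ and $p$.
\end{theorem}

The same list gives back both parts of \cite{ck} Theorem 1.1 for every odd $p$ (see Corollary \ref{recover}). It is very long, but for curves without extra automorphisms it can be replaced by a list that resembles the pair $(j_E,\Delta_E)$.

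\begin{theorem}[=Theorem \ref{short} and Proposition \ref{lower}]\label{intro2}
In statements (i) and (ii) of Theorem \ref{intro1}, for every odd $p$, the list $\cF_g$ can be replaced by the discriminant and $4g$ absolute invariants depending only on $g$. It cannot be replaced by a list with fewer than $2g-1$ members.
\end{theorem}

The bound $p>2g+1$ is the analogue of $p\geq 5$. We show that it is sharp, and we settle what happens for the remaining fields when leading digits are allowed as well as valuations.

\begin{theorem}[=Theorems \ref{digits} and \ref{counter}]\label{intro3}
Let $K$ be a local field of characteristic $\neq 2$, with uniformiser $\pi$ and residue characteristic $2\leq p\leq 2g+1$.
\begin{enumerate}[(i)]
\item There is no finite list of invariants whose valuations determine $\Red(f)$ for all $f$ over $K$.
\item If $K$ has characteristic $0$, then $\Red(f)$ is determined, for every $f$ over $K$, by the values $F(f)$ for $F\in\cF_g$, each taken up to a factor in $1+\pi^{N+1}\cO_K$. Here $N=4n^2v(n)$ and $n=(2g+2)!$.
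\item If $K$ has characteristic $p$, the analogue of (ii) fails for every finite list and every $N$.
\end{enumerate}
The failures in (i) and (iii) occur among curves with no extra automorphisms.
\end{theorem}

The precision in (ii) does not grow as the curve degenerates. We have not tried to optimise it, nor the degrees of the invariants in $\cF_g$, which are much larger than those in \cite{ck}. The short list of Theorem \ref{intro2} is not explicit, and we do not know the least possible length between $2g-1$ and $4g+1$.

Earlier work on invariants and reduction mostly concerns the stable model. Genus $2$ was treated by Mestre \cite{mestre} and Liu \cite{liu93}, and tropical invariants for superelliptic curves and binary forms are studied in \cite{helminck} and \cite{ehk}. The known descriptions of non-semistable reduction use more than invariants. Liu's algorithm \cite{liu94} for genus $2$ combines Igusa invariants with quantities attached to a chosen equation, and the polynomials of \cite{ck2} Theorem 1.11, which apply in any genus, are not invariants. Faraggi and Nowell \cite{fn} compute the reduction type of a tame curve from its cluster picture, in the sense of \cite{m2d2}, and its leading coefficient; we use their theorem. A full dictionary for tame curves of genus $2$ is given in \cite{ackdl}. Schrettner \cite{schrettner} proved that the reduction type is locally constant in $p$-adic families, and Theorem \ref{intro3}(ii) can be viewed as a uniform version of this for hyperelliptic curves. Like \cite{ck}, we build invariants from differences of roots and read off the tree of the roots from cross-ratios.

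The new step is to recover the action of inertia on the roots. A cluster picture with its depths determines this action in the tame case (see \cite{bisatt}), but the tree used in \cite{ck} does not.

\begin{example}
Let $p>7$ and $0\neq t\in\pi\cO_K$. The genus $3$ curve $y^2=x^8+tx-1$ has good reduction, whereas $y^2=\pi^{-1}x^8+tx-\pi$ is not semistable. The substitution $x\mapsto\pi^{1/4}x$ takes the second form to $x^8+t\pi^{-3/4}x-1$. Hence the two curves have the same stable reduction $y^2=x^8-1$, and both have unit discriminant. They differ in how close they are to the symmetric form $x^8-1$: the perturbation has integral valuation for the first curve and non-integral valuation for the second.
\end{example}

In general we compare a form with all relabellings of its roots. Tame inertia multiplies the leading term of each resulting difference by a root of unity that depends only on its valuation, and this turns out to identify the permutation by which inertia acts.

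\subsection{Layout of the paper}
In \S\ref{background} we describe companions and recall the results on reduction types that we need. In \S\ref{invariants} we define $\cF_g$ and show what it says about the ordered roots of a form. We prove Theorem \ref{intro1} in \S\ref{tame}, Theorem \ref{intro2} in \S\ref{shortsection} and Theorem \ref{intro3} in \S\ref{wild}.

\subsection{Notation and terminology}
We fix $g\geq 2$ and use the following notation.
\begin{center}
\begin{tabular}{ll}
$d$, $n$ & the integers $2g+2$ and $d!$;\\
$K$ & a local field of characteristic $\neq 2$ and residue characteristic $p$;\\
$\pi$, $v$ & a uniformiser of $K$, and the valuation on $\bar K$ with $v(\pi)=1$ and $v(0)=\infty$;\\
$f$ & a \textit{form}, that is, a separable binary form of degree $d$, also written $f(x)$;\\
$\Delta$ & the discriminant of a form, an invariant of degree $4g+2$;\\
$\Red^{t}(f)$ & the set of reduction types of the tame companions of $f$.
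\end{tabular}
\end{center}
The \textit{reduction type} of a curve is the dual graph of the special fibre of its minimal strict normal crossings (SNC) model over $\breve K$, labelled with genera and multiplicities. Contractions of exceptional curves can be carried out on labelled graphs. So the labelled graph of any regular SNC model determines the reduction type, and the reduction type determines the dual graph of the minimal regular model.

The valuation of a vector is the least valuation of its coordinates. For $r\geq 0$ and scalars or vectors $A$ and $B$, we write
\[
A\approx_r B\quad\text{if}\quad A=B=0\ \text{ or }\ v(A-B)>v(A)+r .
\]
This is an equivalence relation, and on scalars it respects products and quotients. We write $\approx$ for $\approx_0$, and $a\equiv b$ if $v(a-b)>0$.

\textit{Except in Proposition \ref{lower} and \S\ref{countersection}, we replace $K$ by $\breve K$, so that its residue field is algebraically closed.}

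\section{Reduction types and twists}\label{background}

In this section we describe the ambiguity measured by $\Red(f)$, and we state two known theorems on reduction types.

\begin{lemma}\label{twists}
Suppose that $C_f$ has no extra automorphisms. If $g$ is odd, every companion of $f$ defines the curve $C_f$. If $g$ is even, the companions of $f$ define exactly the quadratic twists of $C_f$.
\end{lemma}

\begin{proof}
The hypothesis says that no non-trivial M\"obius transformation preserves the roots of $f$. Let $f^M$ be a companion. Since $M$ takes roots to roots, it is defined over the separable closure $K^s$. It is the only transformation taking the roots of $f^M$ to those of $f$, so it is Galois invariant and lies in $\PGL_2(K)$. For $M\in\GL_2(K)$, the curve $C_{f^M}$ is the quadratic twist of $C_f$ by $\det(M)^{g+1}$.
\end{proof}

\begin{example}\label{extra}
Extra automorphisms cause ambiguity in every genus. The forms $x^d-1$ and $\pi^{-1}x^d-\pi$ are companions, via $x\mapsto\pi^{-1/(g+1)}x$. If $p\nmid d$, the first defines a curve with good reduction. The roots of the second generate an extension of ramification degree $g+1>2$, so its curve is not semistable by \cite{m2d2} Theorem 1.8.
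\end{example}

\begin{remark}
The curves in Case 1 of the proof of \cite{ck} Theorem 2.7 are quadratic twists of even genus, and those in Case 2 have the extra automorphism $x\mapsto -x$. In Case 3 the product of the roots has even valuation, so the isomorphism given there is defined over $K^{\textup{unr}}$ and that pair has a single reduction type. When $p\nmid d$, Example \ref{extra} can be used in its place. None of these pairs conflicts with Theorem \ref{intro1}.
\end{remark}

A curve is tame if and only if wild inertia acts trivially on the $\ell$-torsion of its Jacobian, for any one prime $\ell\neq p$. For odd $p$, taking $\ell=2$ shows that $C_f$ is tame if and only if the splitting field of $f$ is tamely ramified. We then call $f$ tame. Every form is tame if $p>2g+1$.

A \textit{cluster} $\fs$ of $f(x)$ is a non-empty set of finite roots cut out by a disc. It is \textit{proper} if $|\fs|>1$, and its \textit{depth} $d_\fs$ is then the least valuation of a difference of two of its elements. Its maximal subclusters are its \textit{children}, and it is their \textit{parent}. The \textit{cluster picture} consists of the clusters and their depths, so it is equivalent to the numbers $v(x_i-x_j)$, where the $x_i$ are the finite roots.

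\begin{theorem}[\cite{fn} Theorem 1.2]\label{fnthm}
Let $p$ be odd and let $C:y^2=f(x)$ be tame, with $f(x)$ of degree $2g+1$ or $2g+2$. The reduction type of $C$ is given by an explicit combinatorial rule in terms of the cluster picture with its depths, the Galois action on it, and the valuation of the leading coefficient of $f(x)$.
\end{theorem}

\begin{theorem}[Saito \cite{saito}, see \cite{liubook} Theorem 10.4.47]\label{saitothm}
A curve of genus at least $2$ is tame if and only if, in its minimal SNC model, each component of multiplicity divisible by $p$ is rational and meets the other components in exactly two points, both on components of multiplicity prime to $p$.
\end{theorem}

We write $T_f$ for the convex hull of the roots of $f$ in the Berkovich projective line over the completion of $\bar K$. It is a metric tree whose points are discs and whose ends are the roots, and it does not depend on the coordinate. It is the stable model tree of \cite{ck} Definition 3.1, with the edges to singletons given infinite length. When one root is at infinity, the ratios $(x_i-x_j)/(x_i-x_k)$ are cross-ratios. Hence the valuations of cross-ratios determine the $v(x_i-x_j)$ up to a common constant, and so they determine $T_f$ with its labelled ends.

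\section{The invariants}\label{invariants}

In this section we define $\cF_g$ as the set of coefficients of a resolvent. We then prove Lemmas \ref{factorval} and \ref{factordigits}, which pass from these coefficients to the factors of the resolvent.

\begin{definition}
A \textit{marked form} $\bff$ is a form $f$ with an ordering $x_1,\dots,x_d$ of its roots in $\PP^1(\bar K)$. Write $f=\prod_i(\beta_iX-\alpha_iZ)$ with $x_i=\alpha_i/\beta_i$, and put $[i,j]=\alpha_i\beta_j-\alpha_j\beta_i$. The \textit{vector} of $\bff$ is $P=(P_m)_{m\in S_d}$, where
\[
P_m=[m(1),m(2)]\,[m(3),m(4)]\cdots[m(d-1),m(d)] .
\]
\end{definition}

These products go back to Kempe \cite{kempe}. They are non-zero, do not depend on the scaling of the linear factors, and are unchanged by $\bff\mapsto\bff^M$. If $c$ is the leading coefficient of $f(x)$, then
\begin{equation}\label{leading}
P_m=\pm c\prod_k\big(x_{m(2k-1)}-x_{m(2k)}\big),
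\end{equation}
where a factor involving a root at infinity is omitted, and the sign is $+$ if all roots are finite. Every cross-ratio of four roots, taken with either sign, has the form $P_m/P_{m'}$. The group $S_d$ acts on the left on marked forms by relabelling roots, and compatibly on vectors by permuting coordinates. Both actions commute with the Galois action.

\begin{lemma}\label{descent}
Let $\bff$ be a marking of a form over $K$, with vector $P$. Let $\sigma\mapsto\tau_\sigma$ be a continuous anti-homomorphism $\Gal(K^s/K)\to S_d$ such that $\sigma P=\tau_\sigma P$ for all $\sigma$. Then $f$ has a marked companion $\bff'$ with vector $P$ such that $\sigma\bff'=\tau_\sigma\bff'$ for all $\sigma$.
\end{lemma}

\begin{proof}
Two marked forms over $K^s$ with vector $P$ have the same cross-ratios, so a unique element of $\PGL_2(K^s)$ matches their roots. The forms then differ by a scalar, which is $1$ by \eqref{leading}. Thus these marked forms make up a $\PGL_2$-torsor over $K$, on which we let $\sigma$ act by $\tau_\sigma^{-1}\sigma$. The Brauer group of $K$ is trivial (see \cite{serre} X.7), so $H^1(K,\PGL_2)$ is trivial and the torsor has a fixed point.
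\end{proof}

\begin{definition}[The list $\cF_g$]\label{list}
Let $\zeta\in\mathbb{C}$ be a primitive $n$-th root of unity. Let $\cS$ be the finite set of linear forms
\[
s(P)=\varepsilon_1P_{m_1}+\varepsilon_2P_{m_2}+\varepsilon_3P_{m_3}+\varepsilon_4P_{m_4},\qquad m_i\in S_d,\quad \varepsilon_i\in\{0\}\cup\langle\zeta\rangle .
\]
It is permuted by $G=S_d\times\Gal(\Q(\zeta)/\Q)$. Taking one variable $U_s$ for each $s\in\cS$, put
\[
\Phi=\prod_{\gamma\in G}\Big(1+\sum_{s\in\cS}(\gamma s)(P)\,U_s\Big)=\sum_{\be}F_{\be}\,U^{\be}.
\]
We define $\cF_g$ to be the set of non-zero $F_\be$ with $\be\neq 0$.
\end{definition}

As a polynomial in the pairs $(\alpha_i,\beta_i)$, the coefficient $F_\be$ is symmetric, has integer coefficients, and is homogeneous of degree $|\be|=\sum_s e_s$ in each pair. By the fundamental theorem on symmetric polynomials it lies in $\Z[a_0,\dots,a_d]$, and it is an invariant of degree $|\be|$.

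A \textit{frame} of $f$ is a marking together with a ring homomorphism $\Z[\zeta]\to\bar K$. In a frame, every $s\in\cS$ has a value $s(P)\in\bar K$. For fixed $\gamma\in G$, the numbers $(\gamma s)(P)$ are the values of the linear forms $s$ in another frame of $f$.

\begin{lemma}\label{factorval}
Let $f$ and $f'$ be forms over two fields with real valuations, and let $R\in\R\cup\{\infty\}$. Suppose that
\begin{equation}\label{trunc}
\min\big(v(F(f)),R\deg F\big)=\min\big(v(F(f')),R\deg F\big)\quad\text{for all }F\in\cF_g .
\end{equation}
Then for every frame of $f$ there is a frame of $f'$ such that $\min(v(s(P)),R)=\min(v(s(P')),R)$ for all $s\in\cS$.
\end{lemma}

\begin{proof}
Start with any frame of $f'$. For $u\in\R^{\cS}$, Gauss's lemma gives
\begin{equation}\label{gauss}
\varphi(u):=\min_{\be}\big(v(F_\be(f))+\be\cdot u\big)=\sum_{\gamma\in G}\min\Big(0,\ \min_{s}\big(u_s+v((\gamma s)(P))\big)\Big).
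\end{equation}
Define $\varphi'$ from $f'$ in the same way. Consider the open set where $u_s>-R$ for all $s$. There, a term with $\be\neq 0$ and $v(F_\be)\geq R|\be|$ is positive, while the term with $\be=0$ is zero. So \eqref{trunc} gives $\varphi=\varphi'$ on this set.

Choose a real number $R_0<R$ that exceeds every $v(s(P))$ and $v(s(P'))$ smaller than $R$, and take $u_s=-\min(v(s(P)),R_0)$. Let $I_\gamma\subseteq\cS\cup\{*\}$ be the set of indices attaining the minimum in the summand of \eqref{gauss} indexed by $\gamma$, where $*$ stands for the entry $0$. For small $t\in\R^\cS$, and with $t_*=0$, we have
\[
\varphi(u+t)-\varphi(u)=\sum_{\gamma\in G}\min_{s\in I_\gamma}t_s .
\]
The right-hand side is positively homogeneous, and adding a constant to all coordinates of $t$ adds $|G|$ times that constant to it. So $\varphi$ determines it on all of $\R^{\cS\cup\{*\}}$. At the indicator vector of a set $J$ it equals $\#\{\gamma:I_\gamma\subseteq J\}$. By M\"obius inversion, the multiset of the $I_\gamma$ equals the corresponding multiset of sets $I'_\gamma$ for $f'$.

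In particular some $I'_\gamma$ equals $I_1=\{*\}\cup\{s:v(s(P))<R\}$. For $s\in I_1$ this gives $v((\gamma s)(P'))=v(s(P))$. For the other $s$ it gives $v((\gamma s)(P'))>R_0$, and hence $v((\gamma s)(P'))\geq R$. Now change the frame of $f'$ by $\gamma$.
\end{proof}

\begin{corollary}\label{recover}
The valuations of the absolute invariants $F^{4g+2}/\Delta^{\deg F}$, for $F\in\cF_g$, determine $T_f$ for every form $f$. So do the valuations of the invariants $F\in\cF_g$.
\end{corollary}

\begin{proof}
The second statement is Lemma \ref{factorval} with $R=\infty$, since the $v(P_m)$ give the valuations of the cross-ratios. For the first, scale the forms over $\bar K$ so that $\Delta=1$.
\end{proof}

By \cite{ck} Proposition 3.12, for odd $p$ the tree $T_f$ determines the two dual graphs in \cite{ck} Theorem 1.1.

\begin{lemma}\label{factordigits}
Let $f$ and $f'$ be forms over $K$ and let $r\geq 0$. Suppose that $F(f)\approx_{r|G|}F(f')$ for all $F\in\cF_g$. Then for every frame of $f$ there is a frame of $f'$ such that $s(P)\approx_r s(P')$ for all $s\in\cS$.
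\end{lemma}

\begin{proof}
Homogenise $\Phi$ with a variable $U_*$, and write $\Phi(f)=\prod\ell_\gamma$ and $\Phi(f')=\prod\ell'_\gamma$ as in Definition \ref{list}. Given $R_0\in\R$, let $w$ be the Gauss valuation with $w(U_*)=0$ and $w(U_s)=-\min(v(s(P)),R_0)$. Then $w(\ell_1)=0$, and by hypothesis
\[
w\big(\Phi(f')-\Phi(f)\big)>w(\Phi(f'))+r|G| .
\]
The substitution $U_*=-\sum_s s(P)U_s$ does not decrease $w$. It kills $\Phi(f)$ and turns $\ell'_\gamma$ into $\ell'_\gamma-\ell_1$. Hence $w(\ell'_\gamma-\ell_1)>w(\ell'_\gamma)+r$ for some $\gamma$. This forces $w(\ell'_\gamma)=w(\ell_1)=0$, so
\[
v\big((\gamma s)(P')-s(P)\big)>\min\big(v(s(P)),R_0\big)+r\quad\text{for all }s\in\cS .
\]
Since $G$ is finite, one $\gamma$ works for arbitrarily large $R_0$.
\end{proof}

\section{Determining the reduction type from the valuations}\label{tame}

In this section and the next, $K$ and $K'$ have odd residue characteristics $p$ and $p'$, which are either equal or both greater than $2g+1$. The main result of this section is the following.

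\begin{theorem}\label{main}
Let $f$ over $K$ and $f'$ over $K'$ be tame forms with $v(F(f))=v(F(f'))$ for all $F\in\cF_g$. Then $\Red^t(f)=\Red^t(f')$.
\end{theorem}

We first match the actions of inertia, and then the cluster pictures. Let $n_0$ be the prime-to-$p$ part of $n$, which is also its prime-to-$p'$ part. Every tame form over $K$ splits over the cyclic extension $L=K(\pi^{1/n_0})$. For $q\in\frac1n\Z$ put $\chi(q)=\zeta^{nq}$, and put $\chi(\infty)=1$. In any frame the residue of $\zeta$ has order $n_0$. So the residue of $\chi$ is injective on $\frac1{n_0}\Z/\Z$, and there is a unique generator $\sigma$ of $\Gal(L/K)$ such that
\begin{equation}\label{inertia}
\sigma A\approx\chi(v(A))\,A\quad\text{for every scalar or vector }A\text{ over }L .
\end{equation}
A frame over $K'$ determines $\sigma'$ in the same way.

\begin{definition}\label{matched}
Two framed tame forms $f$ and $f'$ are \textit{matched} if the following hold.
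\begin{enumerate}[(a)]
\item $v(P_m)=v(P'_m)$ for all $m$.
\item If $\lambda\in\Z[\zeta]$ is a sum of at most three powers of $\zeta$ and $P_m/P_{m'}\equiv\lambda$, then $P'_m/P'_{m'}\equiv\lambda$.
\item There is a $\tau\in S_d$ with $\sigma\bff=\tau\bff$ and $\sigma'\bff'=\tau\bff'$.
\end{enumerate}
We call $R$ \textit{admissible} for $f$ if $R=\infty$, or if $R>v(P_m)$ for all $m$ and $R>v(\rho_1P-\rho_2P)$ for all $\rho_1\neq\rho_2$ in $S_d$.
\end{definition}

Only $R=\infty$ is needed for Theorem \ref{main}. Finite $R$ will be used in \S\ref{shortsection}.

\begin{proposition}\label{inertiaprop}
Let $f$ and $f'$ be tame forms satisfying \eqref{trunc} for some $R$ that is admissible for $f$. Then $f$, with any frame, is matched with a framed tame companion of $f'$.
\end{proposition}

\begin{proof}
Choose a frame of $f'$ by Lemma \ref{factorval}. Since $R>v(P_m)$ for all $m$, condition (a) holds. So does (b), because the congruence says that $v(P_m-\lambda P_{m'})>v(P_{m'})$, and this linear form lies in $\cS$. Write $\sigma\bff=\tau\bff$ and $\sigma'\bff'=\tau'\bff'$. The orders of $\tau$ and $\tau'$ divide $n_0$.

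Let $\cD$ be the set of linear maps consisting of the coordinate functions $P\mapsto P_m$ and the operators $\rho_1-\rho_2$ with $\rho_1\neq\rho_2$ in $S_d$. It is stable under composition on the right with $S_d$. For $D\in\cD$, equation \eqref{inertia} gives
\[
D\tau P=\sigma(DP)\approx\chi(v(DP))\,DP .
\]
The coordinates of $DP$, $D\tau P$ and $D\tau P-\chi(v(DP))DP$ are values of forms in $\cS$. Moreover, either $v(DP)<R$, or $DP=0$ and $R=\infty$. So $v(DP')=v(DP)$, and the relation between the outer terms also holds for $P'$. Applying \eqref{inertia} over $K'$, we obtain
\begin{equation}\label{sameterms}
D\tau P'\approx\chi(v(DP'))\,DP'\approx D\tau'P'\quad\text{for all }D\in\cD .
\end{equation}

Consider the subgroups
\[
\Gamma=\{\rho\in S_d:\rho P'=P'\}\ \subseteq\ Q=\{\rho\in S_d: D\rho P'\approx DP'\text{ for all }D\in\cD\}.
\]
Replacing $D$ by $D\tau^{-1}$ in \eqref{sameterms} shows that $\tau^{-1}\tau'\in Q$. Both groups are unchanged when $P'$ is replaced by $\sigma'P'=\tau'P'$, so $\tau'$ normalises them. Also $Q$ normalises $\Gamma$, since for $\rho\in Q$ and $1\neq\gamma\in\Gamma$ we have $(\gamma-1)\rho P'\approx(\gamma-1)P'=0$.

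Suppose that $1\neq\rho\in Q$ has order $e$ prime to $p'$, and take $D=\rho-1$. Then
\[
0=\sum_{i=0}^{e-1}D\rho^iP'\approx e\,DP',
\]
so $\rho\in\Gamma$. Hence the order of $Q/\Gamma$ is a power of $p'$.

It follows that $\tau$ and $\tau'$ generate complements to the normal Sylow subgroup $Q/\Gamma$ of $\langle\tau'\rangle Q/\Gamma$. By the Schur--Zassenhaus theorem, these complements are conjugate under some $\rho\in Q$. Since $\tau$ and $\tau'$ agree modulo $Q$, we get $\rho\tau'\rho^{-1}\in\tau\Gamma$. Put $P''=\rho P'$. It is fixed by $\Gamma$, so
\[
\sigma'P''=\rho\tau'P'=\tau P'' .
\]
Apply Lemma \ref{descent} to $\rho\bff'$ and the map $\sigma'\mapsto\tau$. It gives a tame marked companion of $f'$ with vector $P''$ that satisfies (c). Conditions (a) and (b) still hold, because $P''_m\approx P'_m$ for all $m$.
\end{proof}

\begin{proposition}\label{clusterprop}
If $f$ and $f'$ are matched, then the reduction type of $C_f$ lies in $\Red^t(f')$. Condition (b) is not needed when $\tau=1$.
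\end{proposition}

\begin{proof}
Acting by $\PGL_2(K)$ and $\PGL_2(K')$ preserves (a)--(c). We will use these actions to arrange that the same root, if any, is at infinity for both forms, and that
\begin{equation}\label{samecluster}
v(x_i-x_j)=v(x'_i-x'_j)\quad\text{for all finite roots.}
\end{equation}
This is enough. Indeed, after scaling both coordinates by uniformisers if necessary, the matrix $M\in\GL_2(K)$ applied to $f$ has determinant of even valuation. This determinant is a square, so the curve $C_f$ is unchanged. By \eqref{leading} and (a), the leading coefficients have the same valuation, and Theorem \ref{fnthm} applies.

We begin with an observation. Let $y_0$ be a root that is moved by $\sigma$, and put $y_k=\sigma^ky_0$ and $\delta=v(y_1-y_0)$. The orbit of $y_0$ has length prime to $p$, so its mean $z\in K$ satisfies $v(y_0-z)\geq\delta$. The reverse inequality holds because $v(y_1-z)=v(y_0-z)$. Hence
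\begin{equation}\label{rotation}
v(y_0-z)=\delta,\qquad y_k-z\approx\chi(\delta)^k(y_0-z),\qquad \chi(\delta)\not\equiv 1 .
\end{equation}
We write $y'_k$ and $\delta'$ for the same data at the corresponding root of $f'$.

\textit{Case 1: $\sigma$ fixes a root.} Move this root to infinity for both forms. By (a), the difference $v(x_i-x_j)-v(x'_i-x'_j)$ is a constant $\kappa$. It suffices to show that $\kappa\in\Z$, since we can then rescale. This is clear if $\tau=1$. Otherwise choose $y_0$ as above, so that $\kappa=\delta-\delta'$. If $y_2=y_0$, then $\delta$ and $\delta'$ both lie in $\frac12+\Z$ by \eqref{rotation}. If $y_2\neq y_0$, then
\[
\frac{y_2-y_1}{y_1-y_0}\equiv\chi(\delta),
\]
and the left-hand side is a cross-ratio up to sign. By (b), $\chi(\delta')\equiv\chi(\delta)$ over $K'$, and so $\kappa\in\Z$.

\textit{Case 2: $\sigma$ fixes no root.} Choose $y_0$ with $\delta$ maximal, and translate so that $z=0$. Every root then satisfies $v(x_j)\leq v(\sigma x_j-x_j)\leq\delta$. Apply $x\mapsto 1/x$, which changes the sign of $\delta$ and preserves \eqref{rotation} with $z=0$. Now $v(x_j)\geq\delta$ for all $j$. Translate $f'$ so that \eqref{rotation} holds for it with $z'=0$.

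By (a) there is an isometry $T_f\to T_{f'}$ respecting the labels of the ends, and by (c) it is equivariant. The disc $o=\{v\geq\delta\}$ is the only fixed point on the line from $y_0$ to $y_1$, so it is sent to $o'=\{v\geq\delta'\}$. Since $\chi(\delta)\not\equiv 1$, the only fixed directions at $o$ are $\{v>\delta\}$ and $\{v<\delta\}$, and similarly at $o'$. At most one fixed direction at $o$ contains roots, so the same is true at $o'$. Inverting the coordinate of $f'$ if necessary, we may assume that $v(x'_j)\geq\delta'$ for all $j$. Comparing the distances from $o$ and $o'$ to the line joining the ends $i$ and $j$ gives
\[
v(x_i-x_j)-\delta=v(x'_i-x'_j)-\delta' .
\]
It remains to arrange that $\delta-\delta'\in\Z$. The denominator $b\geq 2$ of $\delta$ is the length of the orbit of the direction of $y_0$ at $o$, so it is also the denominator of $\delta'$. This settles $b=2$.

Let $b\geq 3$, and suppose first that some root has $v(x_j)>\delta$. Then $v(x'_j)>\delta'$ as well. We have
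\[
\frac{(y_2-y_1)(y_0-x_j)}{(y_1-y_0)(y_2-x_j)}\equiv\chi(\delta)^{-1},
\]
and similarly for $f'$, so (b) gives $\delta-\delta'\in\Z$.

If there is no such root, then all roots of $f'$ have valuation $\delta'$. We are free to invert the coordinate of $f'$ again, so it suffices to show that $\delta'\in\pm\delta+\Z$. This is automatic for $b=3$. For $b\geq 4$ we have
\[
\frac{(y_3-y_0)(y_2-y_1)}{(y_1-y_0)(y_3-y_2)}\equiv 1+\chi(\delta)+\chi(\delta)^{-1}.
\]
By (b), $\chi(\delta')+\chi(\delta')^{-1}\equiv\chi(\delta)+\chi(\delta)^{-1}$ over $K'$. Hence $\chi(\delta')\equiv\chi(\delta)^{\pm1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Any tame companion of $f$ satisfies \eqref{trunc} with $R=\infty$. By Propositions \ref{inertiaprop} and \ref{clusterprop}, its reduction type lies in $\Red^t(f')$. Thus $\Red^t(f)\subseteq\Red^t(f')$, and the other inclusion follows by symmetry.
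\end{proof}

\section{A list of $4g$ absolute invariants}\label{shortsection}

In this section we shorten the list for curves without extra automorphisms.

\begin{theorem}\label{short}
There are absolute invariants $J_1,\dots,J_{4g}$, depending only on $g$ and with powers of $\Delta$ as denominators, for which the following holds. Let $C_f/K$ and $C_{f'}/K'$ be tame curves with no extra automorphisms. If $\Delta,J_1,\dots,J_{4g}$ have the same valuations at $f$ as at $f'$, then $\Red(f)=\Red(f')$.
\end{theorem}

The proof uses the principle, familiar from compressed sensing, that $2k$ general linear measurements determine a vector with at most $k$ non-zero entries (see \cite{fr} \S2.2). The sparsity comes from de Jong's alterations \cite{dejong}, which we use in the following form (see \cite{temkin} Theorem 1.2.5). If $X$ is an integral scheme of finite type over $\Z$ and $Z\subsetneq X$ is closed, there is a projective alteration $X'\to X$ with $X'$ regular such that the preimage of $Z$ is an SNC divisor.

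For a finite set $E$ of invariants, put $v(E(f))=\min_{F\in E}v(F(f))$.

\begin{lemma}\label{compress}
Let $E_0,\dots,E_r$ be finite non-empty sets of non-zero invariants, all of one degree, where $E_0=\{F_0\}$ consists of a power of $\Delta$. There are absolute invariants $J_1,\dots,J_{4g}$, with powers of $\Delta$ as denominators, whose valuations determine the vector
\[
u(f)=\big(v(E_i(f))-v(F_0(f))\big)_{0\leq i\leq r}
\]
among all forms $f$, over all $K$, for which this vector is finite.
\end{lemma}

\begin{proof}
We may assume that the union of all the $E_i$ is one of them. The $E_i$ define a rational map from $\mathbb{A}^{d+1}_\Z$ to $\prod_i\PP_\Z^{|E_i|-1}$. Let $X$ be the closure of its image. It is integral and projective over $\Z$. Its function field consists of absolute invariants, so it has transcendence degree at most $2g-1$, and $\dim X\leq 2g$.

Let $D_i$ be the Cartier divisor on $X$ with equation $F/F_0$ on the chart where the coordinate $F$ of the $i$-th factor is non-zero. A form $f$ with $u(f)$ finite gives a point $z\in X(\cO_K)$. Its generic point lies outside the supports of the $D_i$, since $F/F_0$ is a ratio of two coordinates in the factor belonging to the union. The valuation of $z^*D_i$ is $u(f)_i$.

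Take a regular alteration $X'\to X$ such that the preimage of these supports is an SNC divisor, with components $B_l$. Write the pullback of $D_i$ as $\sum_l b_{il}B_l$. For a set $\Sigma$ of indices $l$, let $W_\Sigma\subseteq\Q^{r+1}$ be the span of the vectors $(b_{il})_i$ with $l\in\Sigma$. Let $Z_\Sigma\subseteq X$ be the image of $\bigcap_{l\in\Sigma}B_l$, with $Z_\emptyset=X$. Then $Z_\Sigma$ is closed, and it is empty or has dimension at most $2g-|\Sigma|$. Lift $z$ to $X'$ over a finite extension of $K$, and let $\Sigma(f)$ index the components through the closed point of the lift. Local equations show that $u(f)\in W_{\Sigma(f)}$, and the closed point of $z$ lies in $Z_{\Sigma(f)}$.

Positive integer vectors are Zariski dense. So we can choose $c_1,\dots,c_{4g}\in\Z_{>0}^{r+1}$ such that, for each space $W=W_\Sigma+W_{\Sigma'}$, any $\dim W$ of them are linearly independent as functionals on $W$. The line bundles $\cO(c_j)$ are ample. By graded prime avoidance we can choose, one after another, multihomogeneous polynomials $H_j$ over $\Z$ of multidegree $k_jc_j$, for some $k_j\geq 1$, such that $H_j$ vanishes on no irreducible component of any of the sets
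\[
Z_\Sigma\cap\bigcap_{l\in A}\{H_l=0\},\qquad A\subseteq\{1,\dots,j-1\}.
\]
Substitute the invariants for the coordinates in $H_j$, and divide by the power of $F_0$ of the same degree. This defines $J_j$.

Let $A(f)$ be the set of $j$ such that $H_j$ vanishes at the closed point of $z$. Each $H_j$ lowers the dimension of the sets above, so $|\Sigma(f)|+|A(f)|\leq 2g$. For $j\notin A(f)$ we have
\[
v(J_j(f))=k_j\,c_j\cdot u(f).
\]
Suppose that $f$ and $f'$ give the same valuations. The difference $u(f)-u(f')$ lies in $W=W_{\Sigma(f)}+W_{\Sigma(f')}$, and it is killed by $c_j$ for every $j\notin A(f)\cup A(f')$. There are at least
\[
4g-|A(f)|-|A(f')|\geq|\Sigma(f)|+|\Sigma(f')|\geq\dim W
\]
such $j$. Hence $u(f)=u(f')$.
\end{proof}

We cannot apply the lemma to the members of $\cF_g$ one at a time, since they may vanish at $f$. We truncate their valuations at a level which measures how close $f$ is to a singular or symmetric form.

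\begin{proof}[Proof of Theorem \ref{short}]
Put $\mu=v(P)$. Evaluating \eqref{gauss} at constant vectors $u$ shows that
\[
\mu=\min_{F\in\cF_g}\frac{v(F(f))}{\deg F}.
\]
For vectors $A$ and $B$, let $A\wedge B$ be the vector of minors $A_mB_{m'}-A_{m'}B_m$. With new variables $U_{m,m'}$, put
\[
\Psi=\Delta\prod_{\substack{\rho_1,\rho_2\in S_d\\ \rho_1\neq\rho_2}}\ \sum_{m,m'}(\rho_1P\wedge\rho_2P)_{m,m'}\,U_{m,m'} .
\]
The non-zero coefficients of $\Psi$ form a set $\mathcal{H}$ of invariants of one degree $k$. By Gauss's lemma,
\begin{equation}\label{wdef}
w:=v(\mathcal{H}(f))-k\mu=\big(v(\Delta(f))-(4g+2)\mu\big)+\sum_{\rho_1\neq\rho_2}\big(v(\rho_1P\wedge\rho_2P)-2\mu\big).
\end{equation}
If $\rho_1P$ and $\rho_2P$ are proportional, the two markings have the same cross-ratios. So $w$ is finite when $C_f$ has no extra automorphisms.

The edges of the complete graph on $d$ vertices can be partitioned into perfect matchings, one of which may be prescribed. Hence $\Delta=\prod_{i<j}[i,j]^2$ is a product of $4g+2$ coordinates of $P$, including any given one. So every term in \eqref{wdef} is non-negative. Using also $\rho_1P\wedge\rho_2P=(\rho_1P-\rho_2P)\wedge\rho_2P$, we find
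\begin{equation}\label{bounds}
v(P_m)\leq\mu+w\quad\text{and}\quad v(\rho_1P-\rho_2P)\leq\mu+w\quad\text{for all }m\text{ and }\rho_1\neq\rho_2 .
\end{equation}

Let $e$ be a common multiple of $4g+2$ and the degrees in $\cF_g$, and write $\hat F=F^{e/\deg F}$. Apply Lemma \ref{compress} to a power of $\Delta$ and the following sets of invariants of degree $2ek$:
\[
E_1=\{\hat I^{2k}:I\in\cF_g\},\qquad E_2=\{H^{2e}:H\in\mathcal{H}\},\qquad E_F=\{\hat F\hat I^{2k-1}:I\in\cF_g\}\cup E_2\quad(F\in\cF_g).
\]
Their valuations at $f$ are finite, and are equal to
\[
2ek\mu,\qquad 2ek\mu+2ew,\qquad 2ek\mu+e\min\Big(\frac{v(F(f))}{\deg F}-\mu,\ 2w\Big).
\]
So if $\Delta$ and the resulting $J_j$ have the same valuations at $f$ and $f'$, then the two forms have the same $\mu$ and $w$, and they satisfy \eqref{trunc} with $R=\mu+2w$.

If $w>0$, then $R$ is admissible by \eqref{bounds}, and Propositions \ref{inertiaprop} and \ref{clusterprop} show that the type of $C_f$ lies in $\Red(f')$. If $w=0$, then $v(P_m)=v(P'_m)=\mu$ for all $m$. Also $\tau P=\sigma P\approx\chi(\mu)P$ gives $v(\tau P\wedge P)>2\mu$, so $\tau=1$ by \eqref{wdef}. The same holds for $f'$, and Proposition \ref{clusterprop} gives the same conclusion. All companions of $f$ are tame by Lemma \ref{twists}, so the argument applies to each of them. By symmetry, $\Red(f)=\Red(f')$.
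\end{proof}

\begin{proposition}\label{lower}
Any list of invariants and absolute invariants with the property in Theorem \ref{short} has at least $2g-1$ members.
\end{proposition}

\begin{proof}
Let the list have $r$ members, and fix $p>2g+1$. For integers $0<e_1<\dots<e_d\leq B$, take $f=\prod_i(x-u_ip^{2e_i})$, where the $u_i$ are units in an unramified extension of $\Q_p$. Choose their residues generally enough that $\Psi(f)\neq 0$, and that each numerator and denominator in the list, as a polynomial in the roots, has valuation equal to the least valuation of its terms. Then $C_f$ has no extra automorphisms, and the list takes $O(B^r)$ tuples of valuations.

These curves are semistable by \cite{m2d2} Theorem 1.8. The tree $T_f$ has $d-3$ bounded edges, of lengths $2(e_{i+1}-e_i)$ for $2\leq i\leq d-2$. Each gives one or two chains in the special fibre, of length $\frac12$, $1$ or $2$ times that of the edge (see \cite{m2d2} Theorem 8.5). So the number of sets $\Red(f)$ is at least a constant multiple of $B^{d-3}$, and $r\geq d-3=2g-1$.
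\end{proof}

\section{Wild reduction}\label{wild}

In this section we allow $p=2$ and make no tameness assumption. We first prove the positive part of Theorem \ref{intro3}, and then give the counterexamples.

\subsection{Leading digits in characteristic zero}
Let $K$ have characteristic $0$, and put $\nu=v(n)$.

\begin{theorem}\label{digits}
Let $f$ and $f'$ be forms over $K$ such that $F(f)\approx_{N}F(f')$ for all $F\in\cF_g$, where $N=4n^2\nu$. Then $\Red(f)=\Red(f')$.
\end{theorem}

We need two preliminary results. The first produces compatible coordinates by averaging over Galois conjugates, as in the simplest form of Ax's lemma \cite{ax}.

\begin{lemma}\label{coordinates}
Let $\bff$ and $\bff'$ be marked forms over $K$ whose roots are finite and are permuted in the same way by the Galois group. Suppose that $P_m\approx_{4\nu}P'_m$ for all $m$. After acting on $\bff'$ by an element of $\PGL_2(K)$, the roots and leading coefficients satisfy
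\begin{equation}\label{close}
x_i-x_j\approx_{2\nu}x'_i-x'_j\ \text{ for all }i\neq j,\qquad c\approx_{2\nu}c' .
\end{equation}
\end{lemma}

\begin{proof}
Corresponding cross-ratios are related by $\approx_{4\nu}$. Let $L$ be the common splitting field, and number the roots so that $\delta=v(x_1-x_2)$ is minimal. Let $M\in\PGL_2(L)$ take $x'_1,x'_2,x'_3$ to $x_1,x_2,x_3$, and put $y_i=Mx'_i$.

We claim that the $y_i$ are finite and that $y_i-y_j\approx_{4\nu}x_i-x_j$. To check this we may assume that $x_1=0$ and $x_2=1$, so that all $x_i$ are integral. For $i>2$, cross-ratios with the first three roots give $y_i/(1-y_i)=\lambda_ix_i/(1-x_i)$ with $\lambda_i\approx_{4\nu}1$. Hence
\[
y_i=\frac{\lambda_ix_i}{1+(\lambda_i-1)x_i}\approx_{4\nu}x_i,\qquad 1-y_i=\frac{1-x_i}{1+(\lambda_i-1)x_i}\approx_{4\nu}1-x_i .
\]
The cross-ratios $(x_i-x_j)/(x_i(1-x_j))$ give the rest of the claim.

For $0\leq t\leq 4\nu$, let $\Omega_t$ be the set of $q\in\PP^1(\bar K)$, other than roots of $f'$, such that
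\[
\frac{(x'_i-x'_j)(x'_k-q)}{(x'_i-x'_k)(x'_j-q)}\approx_t\frac{x_i-x_j}{x_i-x_k}\quad\text{for all distinct }i,j,k .
\]
This set is Galois stable. By the claim,
\[
M\Omega_t=\{\infty\}\cup\{q:v(q-x_1)<\delta-t\}.
\]
We show that $\Omega_{3\nu}$ has a $K$-rational point. If $\infty\in\Omega_{3\nu}$ there is nothing to prove. Otherwise we can write $Mq=A+B/(q-q_0)$, with $q_0\in L$ and $v(A-x_1)\geq\delta-3\nu$. For $t\geq 3\nu$, the set $\Omega_t$ is then the disc $v(q-q_0)>v(B)-\delta+t$. The conjugates of $q_0$ lie in $\Omega_{4\nu}$ and their number divides $n$, so their mean lies in $\Omega_{3\nu}\cap K$.

Move this rational point to infinity. The ratios $\lambda_{ij}=(x'_i-x'_j)/(x_i-x_j)$ are now all related by $\approx_{3\nu}$. Their mean $\lambda$ over the $d(d-1)$ ordered pairs lies in $K$, and $\lambda\approx_{2\nu}\lambda_{ij}$. Dividing the coordinate of $f'$ by $\lambda$ gives the first part of \eqref{close}. The second part follows from \eqref{leading}.
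\end{proof}

\begin{proposition}\label{localiso}
Let $f=c\prod(x-x_i)$ and $f'=c'\prod(x-x'_i)$ be forms over $K$ that satisfy \eqref{close}, and whose roots are permuted in the same way by the Galois group. Then $C_f$ and $C_{f'}$ have the same reduction type.
\end{proposition}

\begin{proof}
We construct normal models of the two curves with matching completed local rings. Let $L$ be the common splitting field, with uniformiser $\varpi$. The two polynomials have the same clusters, viewed as sets of indices, and the same depths. Put $h_j=x'_j-x_j$, and let $h_\fs$ be the mean of the $h_j$ over a cluster $\fs$. For $i\neq j$ we have $v(h_i-h_j)>2\nu+v(x_i-x_j)$. Since $4$ and $|\fs|$ both divide $n$, it follows that
\begin{equation}\label{shift}
v(h_\fs-h_j)>v(4)+\min_{i\in\fs}v(x_i-x_j)\quad\text{whenever }\fs\neq\{j\}.
\end{equation}
In particular,
\begin{equation}\label{child}
v(h_\ft-h_\fs)>v(4)+d_\fs\quad\text{if }\ft\text{ is a child of }\fs .
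\end{equation}

\textit{Step 1: the projective lines.} For a proper cluster $\fs$, let $D_\fs$ be the smallest disc containing its roots. Let $\mathcal{Z}$ be the semistable $\cO_L$-model of $\PP^1$ with one component $\Gamma_\fs$ for each disc $D_\fs$, and define $\mathcal{Z}'$ from $f'$ in the same way. By \eqref{shift}, translation by $h_\fs$ takes $D_\fs$ to $D'_\fs$, and it takes the residue class of $x_j$ to that of $x'_j$ for each $j\in\fs$. These translations give an isomorphism $z\mapsto z'$ of special fibres.

Attach a cluster $\fs(z)$ to each closed or generic point $z$ of the special fibre of $\mathcal{Z}$ as follows. If $z$ is the reduction of $x_j$, put $\fs(z)=\{j\}$. If $z$ is the node joining $\Gamma_\fs$ to the component of the parent of $\fs$, put $\fs(z)=\fs$. Otherwise $z$ lies on a unique $\Gamma_\fs$, and we put $\fs(z)=\fs$. If $\Gamma_\fu$ passes through $z$, then $\fu$ is $\fs(z)$ or its parent. By \eqref{child}, translation by $h_{\fs(z)}$ takes $D_\fu$ to $D'_\fu$ and induces the same map on $\Gamma_\fu$ as translation by $h_\fu$. The local ring $\cO_z$ depends only on the components through $z$, so translation by $h_{\fs(z)}$ identifies $\cO_z$ with $\cO_{z'}$.

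\textit{Step 2: the double covers.} Let $\fs=\fs(z)$. We have
\[
\frac{f'(x+h_\fs)}{f(x)}=\frac{c'}{c}\prod_{j}\Big(1+\frac{h_\fs-h_j}{x-x_j}\Big).
\]
The function $(h_\fs-h_j)/(x-x_j)$ is zero if $\fs=\{j\}$, and otherwise it has no horizontal pole through $z$. Along a component $\Gamma_\fu$ through $z$, the valuation of $x-x_j$ is $\min_{i\in\fu}v(x_i-x_j)$, and $\fu\supseteq\fs$. By \eqref{shift} and the normality of $\cO_z$, the function lies in $4\varpi\cO_z$. So the displayed ratio lies in $1+4\varpi\cO_z$. Let $\cO_z^{\wedge}$ be the $\varpi$-adic completion of $\cO_z$. By Hensel's lemma the ratio has a unique square root $u_z\in1+2\varpi\cO_z^{\wedge}$. Put
\[
\theta_z(x,y)=(x+h_{\fs(z)},\ u_zy).
\]
Let $\mathcal{W}$ and $\mathcal{W}'$ be the normalisations of $\mathcal{Z}$ and $\mathcal{Z}'$ in $L(C_f)$ and $L(C_{f'})$. These schemes are excellent, so normalisation commutes with completion. Hence $\theta_z$ gives a bijection from the points of $\mathcal{W}$ above $z$ to the points of $\mathcal{W}'$ above $z'$, together with isomorphisms of their completed local rings. No choices were made, so the collection of all $\theta_z$ commutes with $\Gal(L/K)$.

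\textit{Step 3: branches and components.} Let $z$ be a closed point of a component $\Gamma_\fs$ with generic point $\xi$, and let $W$ be a component of $\mathcal{W}$ above $\Gamma_\fs$. We claim that $\theta_z$ takes branches of $W$ to branches of $\theta_\xi(W)$. The formula for $\theta_z$ is defined over $\cO_z^{\wedge}$, which maps to the completed local rings at both $z$ and $\xi$. So it suffices to show that this formula, applied at $\xi$, gives the same bijection of components as $\theta_\xi$.

Let $E$ be the completion of $L(x)$ at $\xi$. We may assume that there are two components above $\Gamma_\fs$. Then $f=b^2$ with $b\in E$, and the components are given by $y/b=\pm1$. The two formulas differ by an automorphism of $E[y]/(y^2-f)$ that translates $x$ by $h_{\fs(z)}-h_\fs$ and multiplies $y$ by an element of $1+2\varpi\cO_E$. By \eqref{child}, this translation multiplies each element of $E^\times$ by an element of $1+4\varpi\cO_E$, as one checks on polynomials in a coordinate for $D_\fs$. So the automorphism multiplies $y/b$ by an element of $1+2\varpi\cO_E$. This set does not contain $-1$, so the components are not exchanged.

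\textit{Step 4: regular models.} The quotients $\mathcal{X}=\mathcal{W}/\Gal(L/K)$ and $\mathcal{X}'=\mathcal{W}'/\Gal(L/K)$ are normal projective $\cO_K$-models of $C_f$ and $C_{f'}$. Taking Galois invariants in Steps 2 and 3, we obtain a bijection between the points of their special fibres and $\cO_K$-isomorphisms of the completed local rings. These respect the assignment of branches to components. The rings at the generic points give the multiplicities and geometric genera of the components.

By Lipman's theorem \cite{lipman}, repeatedly blowing up the non-regular points and normalising makes each model regular. Next blow up the points where the reduced special fibre does not have normal crossings, until there are none, and finally blow up every node once. At each closed point this process depends only on the completed local $\cO_K$-algebra. So the resulting SNC models have isomorphic labelled dual graphs.
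\end{proof}

\begin{proof}[Proof of Theorem \ref{digits}]
The hypothesis is symmetric and passes to companions, so it suffices to show that the type of $C_f$ lies in $\Red(f')$. Since $|G|\leq n^2$, Lemma \ref{factordigits} gives frames with $s(P)\approx_{4\nu}s(P')$ for all $s\in\cS$.

Let $\sigma\in\Gal(\bar K/K)$, and write $\sigma\bff=\tau\bff$ and $\sigma\bff'=\tau'\bff'$. For every difference $s$ of two coordinate functions,
\[
s(\tau P')\approx_{4\nu}s(\tau P)=\sigma(s(P))\approx_{4\nu}\sigma(s(P'))=s(\tau'P').
\]
The set of these differences is stable under $S_d$. So, putting $\rho=\tau^{-1}\tau'$, we get $s(\rho^iP')\approx_{4\nu}s(P')$ for all $i$. Take $s$ to be a coordinate of $\rho-1$. Then $\sum_{i=0}^{n-1}s(\rho^iP')=0$. If $s(P')\neq 0$, this gives $v(n)>4\nu$, which is false. Hence $\rho P'=P'$ and $\sigma P'=\tau P'$.

By Lemma \ref{descent} we may replace $f'$ by a companion with the same vector whose roots are permuted in the same way as those of $f$. We can make all roots finite using $\mathrm{SL}_2(K)$. The result now follows from Lemma \ref{coordinates} and Proposition \ref{localiso}.
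\end{proof}

\subsection{Counterexamples}\label{countersection}
Here $K$ is again a local field of characteristic $\neq 2$. Absolute invariants are covered by adding their numerators and denominators to the list.

\begin{theorem}\label{counter}
Suppose that $p\leq 2g+1$. Fix $N\geq 0$ and a finite list of invariants, which may have coefficients in $K$. There are curves $C_f$ and $C_{f'}$ over $K$ with no extra automorphisms such that the type of $C_f$ is not in $\Red(f')$, but $v(I(f))=v(I(f'))$ for every $I$ in the list. If $K$ has characteristic $p$, we can also arrange that $I(f)\approx_N I(f')$ for every $I$ in the list.
\end{theorem}

\begin{proof}
By Lemma \ref{twists} and Theorem \ref{saitothm}, the condition on types holds if $C_f$ is tame and no quadratic twist of $C_{f'}$ over $\breve K$ is tame.

Call a binary form \textit{general} if it is separable and its curve has no extra automorphisms. This is a Zariski open condition. If $A$ is a set of $d-1$ points of $\PP^1$, then $A\cup\{t\}$ is the set of roots of a general form for all but finitely many $t$. Indeed, a transformation preserving $A\cup\{t\}$ takes at least three points of $A$ into $A$, so it lies in a finite set independent of $t$. Each non-trivial member of that set takes $t$ into $A\cup\{t\}$ for only finitely many $t$.

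\textit{Case 1: $K$ has characteristic $0$ and $p$ is odd.} Put $f_a=(x^p-a)h(x)$. We choose $h\in K[x]$ of degree $d-p\geq 1$, with all roots in $K$, such that $f_1$ is general. Each $I(f_a)$ is a polynomial in $a$. So for $a\neq 0$ of large valuation, $f_a$ is general and $v(I(f_a))$ depends only on $v(a)$. Take $a=\pi^{pk}$ and $a'=\pi^{pk}(1+\pi)$ with $k$ large. The splitting field of $f_a$ is $K(\mu_p)$, which is tame. That of $f_{a'}$ is wild, because $(1+x)^p-(1+\pi)$ is Eisenstein. Quadratic twists do not change the splitting field.

\textit{Case 2: $K$ has characteristic $p$.} Put $f_{a,b}=(x^p-b^{p-1}x-a)h(x)$, where $h$ has all its roots in $K$ and $f_{0,1}$ is general. Consider the non-zero polynomials among the $I(f_{a,b})\in K[a,b]$, together with one non-zero polynomial that vanishes whenever $f_{a,b}$ is not general. Write each of them as $b^kI_0(a,b)$, where $I_0(a,0)$ is not identically zero. Choose $z\in K$ such that every $I_0(z^p,0)$ is non-zero, and put
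\[
a=z^p-b^{p-1}z,\qquad a'=a+b^p/\pi .
\]
As $b\to0$, both $I_0(a,b)$ and $I_0(a',b)$ tend to $I_0(z^p,0)$. So for small $b\neq 0$ the forms $f=f_{a,b}$ and $f'=f_{a',b}$ are general, and $I(f)\approx_NI(f')$. Apart from the roots of $h$, their roots are $z+b\theta$, where $\theta^p-\theta=0$ for $f$ and $\theta^p-\theta=1/\pi$ for $f'$. Thus $f$ splits over $K$, while the splitting field of $f'$ is wild.

\textit{Case 3: $p=2$.} The curve $y^2=4x^{2k+1}+1$ is isomorphic to $y^2+y=x^{2k+1}$, so it has good reduction. This applies to $E:y^2=4x^3+1$. After $x\mapsto1/x$, it also applies to $D:y^2=xh(x)$ when $h=x^{2g-1}+4$. Perturb $h$ slightly, so that
\[
f_t=(4x^3+t^3)h(x)
\]
is general for $t=1$. For a small enough perturbation, $h(0)$ is still a square in $K^\times$, and $\Jac(D)[3]$ is still unramified by Krasner's lemma.

Fix a unit $t_0$ and put $t=t_0s^2$. The substitution $x=tX$, $y=s^3Y$ gives $Y^2=t_0^3(4X^3+1)h(tX)$. So the weighted blow-up of $x=y=s=0$ extends the family $C_{f_t}$ to a stable curve over a neighbourhood of $s=0$ in $\mathbb{A}^1_K$. Its fibre at $0$ consists of $D$ and the quadratic twist $E^{t_0}$, meeting at one point. The Jacobians therefore form an abelian scheme, whose $3$-torsion is finite \'etale. By Krasner's lemma, for small $s\in K^\times$ there is an isomorphism of Galois modules
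\[
\Jac(C_{f_t})[3]\cong E^{t_0}[3]\oplus\Jac(D)[3].
\]
For $t_0=1$ this module is unramified, so the curve is tame. For $t_0=1+\pi$ the extension $K(\sqrt{t_0})$ is wildly ramified, so some element of wild inertia acts as $-1$ on the first summand and as $1$ on the second. It still acts non-trivially after any quadratic twist. Take $f=f_{s^2}$ and $f'=f_{(1+\pi)s^2}$ with $s$ small. As in Case 1, these forms are general and give the same valuations.
\end{proof}

\end{document}
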